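\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,eucal,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{Exotic Ideals of Compact Operators from Three-Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 37B05}

\begin{abstract}
Let $\Gamma$ be a countably infinite group with property (T). Exel,
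Pitts and Zarikian showed that, for a suitable free and minimal action
of $\Gamma$ on the Cantor set $X$, some $C^*$-completion of
$C_c(\Gamma,C(X))$ has the compact operators as its smallest non-zero
ideal, and that this ideal meets $C(X)$ trivially. Their argument rests
on Elek's construction of free minimal actions with invariant measures.

We give a short, self-contained proof which includes the construction
of the action and applies to every countable non-amenable group. The
space $X$ is the intersection of the ranges of a sequence of
equivariant self-maps of a space of three-colorings. An invariant
measure with a spectral gap is simply pushed forward along these maps.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{represented free transformation group} is the completion
$C(X)\rtimes_\eta\Gamma$ of the convolution algebra $C_c(\Gamma,C(X))$
in a $C^*$-norm $\eta$, where $\Gamma$ is a discrete group acting
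freely on a compact Hausdorff space $X$. The notion goes back to
Thomsen~\cite{Thomsen}. Following Exel, Pitts and
Zarikian~\cite{EPZ}, we call an ideal of this algebra \textit{exotic}
if it is non-zero but contains no non-zero element of $C(X)$. (Ideals
will always be closed and two-sided.)

The subject of this note is \cite[Theorem~3.7]{EPZ}. For $\Gamma$
countably infinite with property (T), that theorem produces a free
minimal action on the Cantor set $X$ and a completion
$C(X)\rtimes_\eta\Gamma\subseteq\B(\H)$ in which $\K(\H)$ is an exotic
ideal. It also shows that every non-zero proper ideal lies between
$\K(\H)$ and the left kernel of the canonical conditional expectation.

Most of the difficulty is in finding the action, which must be free and
minimal and must preserve a probability measure. In~\cite{EPZ} it is
supplied by a theorem of Elek~\cite[Theorem~1]{Elek}. Elek's proof,
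which builds on work of Weiss~\cite{Weiss}, repeatedly patches
labelings of $\Gamma$ along a nested hierarchy of sparse sets.
Zucker~\cite{Zucker} gave a streamlined construction: he forms a
minimal limit of strongly irreducible subshifts, shows that it carries
the required measures, and obtains freeness in a further step. Once the
action is available, the proof in~\cite{EPZ} passes to an ergodic
measure, shows that it has no atoms, invokes irreducibility of the
Koopman representation, and controls ideals by means of
pseudo-expectations and unique extensions of pure states.

We use none of these results. Instead we work inside one explicit free
$\Gamma$-space $Z$, whose points are families of three-colorings of
$\Gamma$. Lemma~\ref{plant} shows that, for any non-empty open
$O\subseteq Z$, there is a continuous equivariant map $Z\to Z$ whose
range has all of its orbits meeting $O$. Composing such maps shrinks
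$Z$ to a minimal set. Freeness is automatic because we never leave $Z$,
and measures follow by push-forward. Since each map goes from $Z$ back
to $Z$, no stage has to take account of the earlier ones, so there is
no hierarchy of scales and no irreducibility to maintain. The measure
we start from has a spectral gap, which survives the construction and
yields the compact operators. The remaining assertions come from
compressing by the color classes.

Several of the ideas are borrowed. The space $Z$ is folklore; see
\cite[Lemma~2.7]{LiYang}. Forcing minimality by writing a pattern at
well-separated sites is common to~\cite{Weiss,Elek,FTV,Zucker,FSZ}.
Closest to our method is the work of Bernshteyn and Frisch~\cite{BF},
who obtain flows from continuous equivariant images of a single
``amply syndetic'' space, and Lemma~\ref{plant} is a weak relative of
that property. They seek a much stronger form of minimality, and use a
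non-compact space, the Lov\'asz Local Lemma and Baire category. Our
contribution is the observation that for ordinary minimality the
compact space $Z$ suffices, by an elementary argument which carries the
measure and its gap along. On the analytic side, the spectral gap of
Bernoulli shifts is well known (see~\cite{KT}), and the compression is
a standard device for free actions (compare~\cite{AS}). Obtaining a
rank-one projection from the powers of an average is the step which
\cite{EPZ} takes from Chou, Lau and Rosenblatt~\cite{CLR}; see
also~\cite{DN}.

Section~\ref{prelim} introduces $Z$ and its measure, and
Section~\ref{main} proves the theorem, with property (T) weakened to
non-amenability. Section~\ref{apps}, which is not needed for that
proof, gives short proofs of the other two theorems
in~\cite[Section~3]{EPZ}.

\section{Preliminaries}\label{prelim}

Throughout Sections~\ref{prelim} and~\ref{main}, $\Gamma$ is a
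countable non-amenable group with unit $e$ and left regular
representation $\lambda$. Every countably infinite group with property
(T) is of this kind. Indeed, if such a group were amenable, $\lambda$
would have almost invariant vectors, hence a non-zero invariant vector,
and the group would be finite.

Apart from textbook analysis and topology, the only result we quote is
Kesten's criterion (\cite{Kesten}, or \cite[Theorem~2.6.8]{BO}): a
non-amenable discrete group has a non-empty finite subset $Q$ such that
\begin{equation}\label{kesten}
 \rho:=\Big\|\frac1{|Q|}\sum_{t\in Q}\lambda_t\Big\|<1.
\end{equation}
We fix $Q$ and $\rho$ from now on.

\subsection{The Koopman Representation}

Suppose $\Gamma$ acts on a compact Hausdorff space $X$. We write
elements of $C_c(\Gamma,C(X))$ as finite sums $a=\sum_t a(t)\delta_t$,
where $\delta_tf\delta_t^*=f\circ t^{-1}$ for $f\in C(X)$, and we put
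$E(a)=a(e)$. When $E$ is continuous for a $C^*$-norm $\eta$, its
extension to $C(X)\rtimes_\eta\Gamma$ is denoted $E_\eta$, and its
\textit{left kernel} is
\[
 \L_\eta=\{b\in C(X)\rtimes_\eta\Gamma: E_\eta(b^*b)=0\}.
\]
The canonical conditional expectation of~\cite{EPZ} is a continuous
extension of $E$, so $E_\eta$ and $\L_\eta$ have the same meaning here
as there.

An invariant probability measure $\mu$ gives unitaries
$U_t\xi=\xi\circ t^{-1}$ on $L^2(X,\mu)$. Letting $C(X)$ act by
multiplication, we obtain the \textit{Koopman representation}
$\kappa(a)=\sum_t a(t)U_t$ of $C_c(\Gamma,C(X))$.

\subsection{A Space of Colorings}

For $e\neq s\in\Gamma$, call the sets $\{g,sg\}$ \textit{$s$-edges}, and
call $sg$ and $s^{-1}g$ the \textit{$s$-neighbors} of $g$. There are at
most two of these, so among three colors one is always unused by them.

\begin{definition}
Let $Z$ be the set of families $z=(z_s)_{s\neq e}$ of functions
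$z_s:\Gamma\to\{0,1,2\}$ such that
\[
 z_s(g)\neq z_s(sg)\qquad(g\in\Gamma,\ s\neq e).
\]
We write $z(g)=(z_s(g))_{s\neq e}$, and let $\Gamma$ act on $Z$ by
$(tz)(g)=z(gt)$.
\end{definition}

In the product topology, $Z$ is compact, metrizable and totally
disconnected. For a finite set $D\subseteq\Gamma\setminus\{e\}$, define
a continuous map $c_D:Z\to\{0,1,2\}^D$ by $c_D(z)=(z_t(e))_{t\in D}$.
Since $(tz)_t(e)=z_t(t)\neq z_t(e)$, we have
\begin{equation}\label{sep}
 c_D(tz)\neq c_D(z)\qquad(z\in Z,\ t\in D).
\end{equation}
In particular, the action on $Z$ is free.

\subsection{Measures with a Spectral Gap}

Put $A=|Q|^{-1}\sum_{t\in Q}U_t$. We say that an invariant probability
measure $\mu$ on a $\Gamma$-space \textit{has the gap} if
\begin{equation}\label{gap}
 \Big\|A\xi-\int\xi\,d\mu\Big\|_{L^2(\mu)}\leq\rho\norm{\xi}_{L^2(\mu)}
 \qquad(\xi\in L^2(\mu)).
\end{equation}
This property passes to the image of $\mu$ under an equivariant
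measurable map, since composition with the map preserves integrals and
commutes with $A$.

Let $\M$ be the set of invariant Borel probability measures on $Z$
which have the gap. It suffices to test \eqref{gap} on continuous
$\xi$, and for these both sides are weak-$*$ continuous in $\mu$.
Therefore $\M$ is weak-$*$ compact.

\begin{lemma}\label{measure}
The set $\M$ is not empty.
\end{lemma}

\begin{proof}
Give $\Omega=[0,1)^\Gamma$ the product of Lebesgue measures and the
action $(t\omega)(g)=\omega(gt)$. The functions
$\exp(2\pi i\sum_g n(g)\omega(g))$, with $n:\Gamma\to\bbZ$ non-zero and
finitely supported, form an orthonormal basis for the complement of the
constants in $L^2(\Omega)$. The group permutes this basis with finite
stabilizers, so the complement is a direct sum of representations
$\ell^2(\Gamma/H)$ with $H$ finite. Each of these is contained in
$\lambda$, and hence the measure on $\Omega$ has the gap
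by~\eqref{kesten}.

It remains to map $\Omega$ equivariantly into $Z$. Any $k$ distinct
coordinates are in decreasing order with probability $1/k!$. Thus
almost every $\omega$ is injective and admits no infinite chain
$\omega(g)>\omega(sg)>\omega(s^2g)>\cdots$, for any $g$ and $s$. For
such $\omega$, define $z_s(g)$ recursively to be the least color not
given to any $s$-neighbor $g'$ of $g$ with $\omega(g')<\omega(g)$. The
absence of infinite chains makes the recursion terminate. On each
$s$-edge the endpoint with the larger value of $\omega$ avoids the
color of the other, so $z\in Z$. The map $\omega\mapsto z$ is
measurable and equivariant, so it carries the measure on $\Omega$ to an
element of $\M$.
\end{proof}

\section{Main Results}\label{main}

\subsection{Existence of the Action}

The following lemma is the heart of the argument. We first move a point
into a given open set by a local change, and then make that change at
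all the local maxima of one of the functions $c_D$.

\begin{lemma}\label{plant}
For every non-empty open set $O\subseteq Z$ there is a continuous
equivariant map $\varphi:Z\to Z$ such that the orbit of $\varphi(z)$
meets $O$ for every $z\in Z$.
\end{lemma}

\begin{proof}
Choose $p\in O$ and finite sets $S\subseteq\Gamma\setminus\{e\}$ and
$F\subseteq\Gamma$ such that $O$ contains every $z\in Z$ with
$z_s|_F=p_s|_F$ for all $s\in S$. Put $N=S\cup S^{-1}\cup\{e\}$, $W=NF$
and $V=NW$. For $s\in S$, an $s$-edge which meets $F$ lies in $W$, and
one which meets $W$ lies in $V$.

Given $z\in Z$, form $\sigma(z)$ as follows. For each $s\in S$, replace
$z_s$ by $p_s$ on $F$. Then visit the points of $W\setminus F$ in an
order fixed in advance, giving each the least color which its
$s$-neighbors do not currently have. An $s$-edge meeting $W\setminus F$
has two different colors after the last visit to one of its endpoints.
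Any other $s$-edge lies in $F$ or misses $W$, and so is colored as in
$p$ or as in $z$. Thus $\sigma:Z\to O$ is a continuous map which changes
only the colors $z_s(g)$ with $s\in S$ and $g\in W$.

Let $D=V^{-1}V\setminus\{e\}$, put $c=c_D$, and order the finite set
$\{0,1,2\}^D$ linearly. Call $m\in\Gamma$ a \textit{marker} for $z$ if
\[
 c(mz)>c(tmz)\quad\text{for all }t\in D.
\]
Every $z$ has a marker: by~\eqref{sep}, any $m$ maximizing $c(mz)$ will
do. If $m\neq m'$ are markers for $z$, then $Vm\cap Vm'=\emptyset$.
Otherwise $m'\in Dm$ and $m\in Dm'$, which gives $c(mz)>c(m'z)>c(mz)$.
We may therefore define
\[
 \varphi(z)(g)=
 \begin{cases}
  \big(m^{-1}\sigma(mz)\big)(g)&\text{if $g\in Vm$ for a marker $m$ of $z$;}\\
  z(g)&\text{otherwise.}
 \end{cases}
\]
This differs from $z$ only for $s\in S$ and only on the sets $Wm$. For
$s\in S$, an $s$-edge meeting $Wm$ lies in $Vm$, where it is colored as
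in the point $m^{-1}\sigma(mz)$ of $Z$. Hence $\varphi(z)\in Z$.

The map $\varphi$ is equivariant, because the markers of $tz$ are the
elements $mt^{-1}$ with $m$ a marker of $z$. It is continuous, because
the value at $g$ involves only the finitely many $m\in V^{-1}g$, and
having $m$ as a marker is a clopen condition on $z$. Finally, if $m$ is
a marker for $z$, then $m\varphi(z)$ agrees with $\sigma(mz)$ on $F$,
so $m\varphi(z)\in O$.
\end{proof}

\begin{proposition}\label{action}
There is a closed invariant set $X\subseteq Z$, homeomorphic to the
Cantor set, on which $\Gamma$ acts freely and minimally and which
carries an invariant probability measure $\nu$ having the gap.
\end{proposition}

\begin{proof}
Let $O_1,O_2,\dots$ be a base for the topology of $Z$. We define
continuous equivariant maps $\psi_n:Z\to Z$, beginning with
$\psi_0=\mathrm{id}$. If $\psi_{n-1}^{-1}(O_n)$ is empty, let
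$\psi_n=\psi_{n-1}$. Otherwise let $\psi_n=\psi_{n-1}\circ\varphi$,
where $\varphi$ is given by Lemma~\ref{plant} for the open set
$\psi_{n-1}^{-1}(O_n)$. The sets $Z_n=\psi_n(Z)$ are compact, invariant
and decreasing, and either $O_n$ misses $Z_n$ or $O_n$ meets every
orbit in $Z_n$. So if $X=\bigcap_nZ_n$, each $O_n$ which meets $X$
meets every orbit in $X$. That is, $X$ is minimal.

Take $\mu\in\M$, and let $\nu\in\M$ be a weak-$*$ cluster point of the
measures $(\psi_n)_*\mu\in\M$. All but finitely many of them are
carried by any given closed set $Z_k$. Hence $\nu(Z_k)=1$ for all $k$,
and $\nu(X)=1$.

The action on $X$ is free, so $X$ is infinite. If $X$ had an isolated
point, minimality would make it discrete, hence finite. Thus $X$ is a
non-empty, compact, metrizable, totally disconnected space without
isolated points, that is, a Cantor set.
\end{proof}

\begin{remark}
For an arbitrary countably infinite group one may take $Q=\{e\}$ and
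$\rho=1$, and the proofs above then establish
\cite[Theorem~1]{Elek}. They do not give the universality statements
which are also proved in~\cite{Weiss,Elek,Zucker}. For non-amenable
groups, a free minimal action with a spectral gap can alternatively be
obtained by applying \cite[Theorem~2]{Elek} to a Bernoulli shift.
\end{remark}

\subsection{The Compact Operators as an Exotic Ideal}

\begin{theorem}\label{compact}
Let $\Gamma$ be a countable non-amenable group, for instance a
countably infinite group with property \textup{(T)}. There exist a free
and minimal action of $\Gamma$ on the Cantor set $X$ and an invariant
probability measure $\nu$ for which the following hold, with
$\H=L^2(X,\nu)$.
\begin{enumerate}
\item[(a)] The formula $\eta(a)=\norm{\kappa(a)}$ defines a $C^*$-norm
 on $C_c(\Gamma,C(X))$, and $E$ is continuous for it. Thus
 $C(X)\rtimes_\eta\Gamma\subseteq\B(\H)$ is a represented free
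 transformation group.
\item[(b)] $\K(\H)$ is an exotic ideal of $C(X)\rtimes_\eta\Gamma$.
\item[(c)] Every non-zero proper ideal $J$ of $C(X)\rtimes_\eta\Gamma$
 is exotic and satisfies $\K(\H)\subseteq J\subseteq\L_\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ and $\nu$ from Proposition~\ref{action}, and let $\C$ be the
norm closure of the range of $\kappa$. By minimality $\nu$ has full
support, so we may regard $C(X)$ as a subalgebra of $\C$. In
particular, $\H$ is infinite-dimensional.

For a finite set $D\subseteq\Gamma\setminus\{e\}$, let
$q_1,\dots,q_k\in C(X)$ be the indicator functions of the level sets of
$c_D$ in $X$. Then $\Phi_D(b)=\sum_iq_ibq_i$ defines a contraction on
$\C$ which maps each ideal into itself. By~\eqref{sep}, $q_iU_tq_i=0$
for $t\in D$, and therefore
\begin{equation}\label{compress}
 \Phi_D(\kappa(a))=a(e)\quad
 \text{whenever $a$ is supported in $D\cup\{e\}$.}
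\end{equation}
It follows that $\norm{a(e)}\leq\norm{\kappa(a)}$ for every $a$.
Replacing $a$ by $a\delta_{t^{-1}}$ gives
$\norm{a(t)}\leq\norm{\kappa(a)}$, so $\kappa$ is one-to-one. This
proves (a) and identifies $\C$ with $C(X)\rtimes_\eta\Gamma$.

Let $J$ be a proper ideal of $\C$. The common zero set of $J\cap C(X)$
is closed, invariant and non-empty, so it is all of $X$. Thus
$J\cap C(X)=\{0\}$. By~\eqref{compress} and density,
$\Phi_D(b)\to E_\eta(b)$ in norm for every $b\in\C$ as $D$ increases.
Hence $E_\eta(J)\subseteq J\cap C(X)=\{0\}$, and so $J\subseteq\L_\eta$.

Now let $P$ be the projection of $\H$ onto the constants. We have
$AP=PA=P$, and \eqref{gap} says that $\norm{A-P}\leq\rho$. Consequently
\[
 \norm{A^n-P}=\norm{(A-P)^n}\leq\rho^n\longrightarrow0,
\]
and $P\in\C$. For $f,g\in C(X)$, the element $fP\bar g$ of $\C$ is the
operator $\xi\mapsto\langle\xi,g\rangle f$. As $C(X)$ is dense in $\H$,
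we get $\K(\H)\subseteq\C$. This ideal is proper because $\H$ is
infinite-dimensional, so the previous paragraph gives (b).

Finally, if an ideal $J$ contains some $b\neq0$, then it contains $RbR'$
for all rank-one operators $R$ and $R'$. Every rank-one operator has
this form, so $\K(\H)\subseteq J$. This completes the proof of (c).
\end{proof}

\section{Applications}\label{apps}

In this section $\Gamma$ is any non-amenable discrete group, acting
freely on a compact Hausdorff space $X$ and preserving a regular Borel
probability measure $\mu$. Proposition~\ref{action} provides such an
action whenever $\Gamma$ is countable. We write $\norm{\cdot}_r$ and
$\norm{\cdot}_f$ for the reduced and full norms, and put
$h=|Q|^{-1}\sum_{t\in Q}\delta_t$. A regular representation of the
crossed product restricts on $\Gamma$ to a multiple of $\lambda$, so
$\norm{h}_r=\rho$.

\subsection{The Full Crossed Product}

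The next fact is essentially due to
Zeller-Meier~\cite[Proposition~5.2]{ZM}. Together with
Proposition~\ref{action}, it gives \cite[Theorem~3.1]{EPZ}.

\begin{proposition}
The full crossed product $C(X)\rtimes_f\Gamma$ has an exotic ideal.
\end{proposition}

\begin{proof}
Since $\kappa(h)$ fixes the constants, $\norm{h}_f=1>\norm{h}_r$. The
quotient map onto the reduced crossed product therefore has a non-zero
kernel, while it is the identity on $C(X)$.
\end{proof}

\subsection{A Continuum of Norms}

The proof of \cite[Theorem~3.6]{EPZ} uses exotic crossed product
functors and a theorem of Okayasu~\cite{Okayasu}. Both can be replaced
by the familiar path from the trivial to the regular representation of
a free group (compare~\cite{Cuntz}).

\begin{proposition}
If $\Gamma=\bbF_2$, then $C_c(\Gamma,C(X))$ has continuum many
$C^*$-norms lying between $\norm{\cdot}_r$ and $\norm{\cdot}_f$.
\end{proposition}

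\begin{proof}
Let $s_1,s_2$ be free generators, and write $\lambda_{s_j}=\exp(iT_j)$
with $T_j$ bounded and self-adjoint. For $0\leq\theta\leq1$, define a
representation of $\bbF_2$ by $\pi_\theta(s_j)=\exp(i\theta T_j)$. Then
$\kappa_\theta(a)=\sum_ta(t)U_t\otimes\pi_\theta(t)$ is a representation
of $C_c(\Gamma,C(X))$, so
\[
 \eta_\theta(a)=\max\{\norm{a}_r,\norm{\kappa_\theta(a)}\}
\]
is a $C^*$-norm between the reduced and full norms. The number
$\eta_\theta(h)$ depends continuously on $\theta$. Since $\pi_0$ is
trivial, $\eta_0(h)=1$. By Fell's absorption principle,
$U\otimes\lambda$ is equivalent to a multiple of $\lambda$, so
$\eta_1(h)=\rho$. Hence $\eta_\theta(h)$ takes every value in
$[\rho,1]$.
\end{proof}

\end{document}
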